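\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\saw}[1]{\left(\!\left(#1\right)\!\right)}

\title{Dehn surgeries and topological rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Dehn surgeries along a knot bound topological rational homology balls, for every knot with cyclic Alexander module and every slope $m^2/q$ such that the Alexander polynomial does not vanish at an $m$-th root of unity. The answer is a finite list of conditions on the Tristram--Levine signatures. The balls are built by combining surgery theory with strong approximation, and the converse uses flat connections. In the smooth category, we deduce that a negative surgery along a positive torus knot other than the trefoil can bound only if it is an integral homology sphere.
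\end{abstract}

\maketitle

\section{Introduction}

Casson asked which rational homology $3$--spheres bound rational homology $4$--balls \cite[Problem 4.5]{Kirby}. Aceto and Golla \cite{AG} proposed to fix a knot $K$ and to look for all slopes $p/q$ for which $S^3_{p/q}(K)$ bounds. For smooth balls, Lisca \cite{Lisca} had solved this for the unknot. Aceto and Golla restricted the slopes using correction terms, and with Larson and Lecuona they classified the positive integral surgeries along positive torus knots that bound \cite{AGLL}. Lokteva \cite{Lokteva} found many more rational slopes. Still, little is known about the whole set of slopes of a knot that is not rationally slice. For instance, it is pointed out in \cite{AGLL} that the case of $S^3_{-4}(T_{2,3})$ is open.

Here we answer the question in the topological category for a large class of knots, treating integral and rational slopes of both signs together. The numerator of the slope must be a square, so we write the slope as $m^2/q$, with $m>0$ and $q$ coprime to $m$. Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, let $\saw{x}=0$ for $x\in\Z$, and set
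\[
s_{m,q}(r)=-4\sum_{j=1}^{mr-1}\saw{\frac{jq}{m^2}}-2\saw{\frac{rq}{m}}.
\]
For example, $s_{m,1}(r)=2r(m-r)-1$. We write $\Delta_K$ for the Alexander polynomial and $\sigma_K$ for the Tristram--Levine signature, with $\sigma_{T_{2,3}}(-1)=-2$.

\begin{thm}\label{t:surgery}
Let $K$ be a knot whose Alexander module is cyclic, and suppose that $\Delta_K(\omega)\neq0$ whenever $\omega^m=1$. Then $S^3_{m^2/q}(K)$ bounds a topological rational homology ball if and only if
\begin{equation}\label{e:criterion}
\sigma_K\big(e^{2\pi i qr/m}\big)+s_{m,q}(r)=\pm1\qquad\text{for } r=1,\dots,m-1.
\end{equation}
\end{thm}

The first hypothesis holds when the knot group has two generators, hence for torus knots, $2$--bridge knots and knots of tunnel number one. It also holds for knots of unknotting number one. The second holds for all slopes if $\Delta_K$ has no cyclotomic factor, and for all knots if $m$ is a prime power. For $T_{a,b}$ it fails only if $m$ has a common factor with each of $a$ and $b$.

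Theorem~\ref{t:surgery} is a special case of a statement about $3$--manifolds. Let $H_1(Y)\cong\Z/m^2$, and let $\F$ be a field. We call a character $\chi\colon H_1(Y)\to\F^\times$ \emph{admissible} if $\chi\ne1$ and $\chi^m=1$. We denote the associated local system by $\F_\chi$ and, if $\F=\C$, the Casson--Gordon signature by $\sigma(Y,\chi)$. Consider the condition
\begin{itemize}
\item[(C)] $\dim H_1(Y;\F_\chi)\le 1$ for every finite field $\F$ and every admissible $\chi$.
\end{itemize}

\begin{thm}\label{t:main}
Let $Y$ be a closed $3$--manifold with $H_1(Y)\cong\Z/m^2$, such that $H_1(Y;\C_\chi)=0$ for every admissible complex character $\chi$. The following are equivalent:
\begin{itemize}
\item[(i)] $Y$ bounds a topological rational homology ball with cyclic fundamental group;
\item[(ii)] $Y$ satisfies \emph{(C)} and bounds a topological rational homology ball;
\item[(iii)] $Y$ satisfies \emph{(C)}, and $\sigma(Y,\chi)=\pm1$ for every admissible complex $\chi$.
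\end{itemize}
\end{thm}

Condition (C) is automatic in Heegaard genus two. For Seifert spaces over $S^2$ with pairwise coprime multiplicities, all the homological hypotheses hold as soon as $|H_1|$ is a square. Indeed, the regular fibre is central and generates $H_1$, so all the twisted groups vanish. Thus Theorem~\ref{t:main} solves the topological form of Casson's problem for these Seifert spaces, with any number of singular fibres.

The necessity of \eqref{e:criterion} does not require a cyclic Alexander module, and it has two further consequences. The first extends \cite[Theorem 1.1]{AG} to topological balls.

\begin{cor}\label{c:finite}
Given a knot $K$ and $q\neq0$, the manifold $S^3_{p/q}(K)$ bounds a topological rational homology ball for only finitely many $p$.
\end{cor}

\begin{thm}\label{t:negative}
Let $K$ be a nontrivial positive torus knot. Then $S^3_{-4}(K)$ bounds no rational homology ball, smooth or topological. If $K\ne T_{2,3}$ and a negative surgery along $K$ bounds a smooth rational homology ball, then its slope is $-1/n$ for some $n$.
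\end{thm}

We do not obtain a classification in the smooth category, where the answer is different (Example~\ref{ex:trefoil}).

The heart of Theorem~\ref{t:main} is the implication (iii)$\Rightarrow$(i). We follow the strategy of Lee and Wilczy\'nski \cite{LW} and of Hambleton and Kreck \cite{HK}: solve the problem up to $S^2\times S^2$ summands, then remove these algebraically. The closest result we know is due to Conway, Orson and Pencovitch \cite{COP}. They construct slice discs whose exteriors have cyclic fundamental group, when the relevant branched cover of the knot is an integral homology sphere. In $\mathbb{CP}^2$ this yields balls bounded by integral surgeries. Our covers may have large homology. To accommodate them we use the group $\Z/2m$ instead of $\Z/m$, which removes obstructions coming from the Arf invariant and from the linking form of the double cover. This doubling is suggested by the ball that Fintushel and Stern found for $\Sigma(2,3,7)$ \cite{FS1}.

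The signature condition goes back to Casson and Gordon \cite{CG1,CG2}, who proved it under restrictions on the ball and on the character. The idea of removing such restrictions with flat connections is due to Fintushel and Stern \cite{FS2}, Mati\'c \cite{Matic} and Ruberman \cite{Ruberman}, who worked with smooth manifolds. We give a proof of the topological version that we need.

\subsection*{Organisation of the paper}
Section~\ref{s:sign} collects facts about twisted signatures, and Section~\ref{s:flat} proves the obstruction. Section~\ref{s:forms} contains a splitting theorem for Hermitian forms, which we use in Section~\ref{s:balls} to construct the balls and to prove Theorem~\ref{t:main}. The results on Dehn surgeries are deduced in Section~\ref{s:surgeries}.

\section{Twisted signatures}\label{s:sign}

Manifolds are compact, connected and oriented, and $4$--manifolds are topological unless we say otherwise. We write $e(X)$ for the Euler characteristic.

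Suppose that $H_1(Y)$ is cyclic and that $Y$ bounds a rational homology ball $W$. Then $|H_1(Y)|=m^2$ is a square, and the image of $H_1(Y)$ in $H_1(W)$ has order $m$; the proof of \cite[Proposition 2.2]{AG} uses only duality. Hence every admissible character extends to $W$, after enlarging the field if necessary.

For every $4$--manifold $X$ there is a closed, simply connected $N$ such that $X\#N$ is smoothable \cite[Section 8.6]{FQ}. If a unitary character $\psi$ of $X$ restricts to $\chi$ on $Y=\partial X$, we set
\[
\sigma(Y,\chi)=\sign_\psi(X)-\sign(X),
\]
where $\sign_\psi$ is the signature with coefficients in $\C_\psi$. For smooth $X$ this depends only on $(Y,\chi)$, by \cite{APS}. The same is then true for all $X$, because the summand $N$ does not change the difference. In particular, $\sigma(Y,1)=0$.

\begin{lemma}\label{l:count}
Let $\psi$ be a character of $X$ whose restriction $\chi$ to $Y=\partial X$ is nontrivial.
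\begin{enumerate}
\item If $X$ is a rational homology ball, $\psi$ is unitary and $H_1(Y;\C_\chi)=0$, then
\[
b_1(X;\C_\psi)-b^+(X;\C_\psi)=-\tfrac12\big(1+\sigma(Y,\chi)\big).
\]
In particular, $\sigma(Y,\chi)$ is odd.
\item If $\pi_1(X)$ is finite cyclic, then for any field $\F$ the space $H_2(X;\F_\psi)$ has dimension $e(X)$ and is spanned by spherical classes. Its intersection pairing with $H_2(X;\F_{\psi^{-1}})$ has rank $e(X)-\dim H_1(Y;\F_\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $H_0$ and $H_4$ of $X$ vanish. In (1), the local system is acyclic on $Y$. So the intersection form is nondegenerate and $b_3=b_1$. Thus $b_2=1+2b_1$, and $2b^+=b_2+\sigma(Y,\chi)$.

In (2), a nontrivial character of an Abelian group has no homology or cohomology. Therefore $H_1(X;\F_\psi)=0$, all classes in $H_2$ are spherical, and $H_3(X;\F_\psi)\cong H^1(X,Y;\F_\psi)=0$. The rank is read off from the exact sequence
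\[
H_2(X;\F_\psi)\to H_2(X,Y;\F_\psi)\to H_1(Y;\F_\chi)\to0.\qedhere
\]
\end{proof}

Let $Y=S^3_{m^2/q}(K)$. Its admissible complex characters are the characters $\chi_r$, $0<r<m$, that send the meridian to $e^{2\pi iqr/m}$. We have
\begin{equation}\label{e:formula}
\sigma(Y,\chi_r)=\sigma_K\big(e^{2\pi iqr/m}\big)+s_{m,q}(r).
\end{equation}
For the unknot this is the lattice point formula of \cite[pp.~187--188]{CG2}. For the term $\sigma_K$, see \cite[Lemma 3.1]{CG1} and \cite{Toffoli}.

\section{An obstruction from flat connections}\label{s:flat}

\begin{prop}\label{p:obstruction}
Let $W$ be a rational homology ball, and let $\psi$ be a unitary character of $W$. If its restriction $\chi$ to $Y=\partial W$ is nontrivial and $H_1(Y;\C_\chi)=0$, then $\sigma(Y,\chi)=\pm1$.
\end{prop}

Suppose that this fails. By Lemma~\ref{l:count}, after reversing the orientation if necessary,
\[
h=-\tfrac12\big(1+\sigma(Y,\chi)\big)
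\]
is a positive integer. In the rest of the section we derive a contradiction.

\subsection{The configuration space}
Fix a smooth structure on $X=W\#N$, with $N$ closed and simply connected, and put $n=b^+(N)$. Attach a cylindrical end to $X$. Let $E=\C_\psi\oplus\C$, with its flat connection $A_0$. For a small $\delta>0$, consider the connections $A_0+a$, where $a$ is an $\su(E)$--valued $1$--form in the exponentially weighted space $L^2_{3,\delta}$. Let $\mathcal B$ be their quotient by the gauge transformations $g$ with $\det g=1$ and $g-1\in L^2_{4,\delta}$. The action is free, and $\mathcal B$ is a connected Hilbert manifold. The circle of automorphisms $\mathrm{diag}(z,z^{-1})$ acts on $\mathcal B$.

Let $\mathcal R\subset\mathcal B$ be the set of flat connections. Each of them is gauge equivalent to one that equals $A_0$ on the end. So $\mathcal R$ is an open and closed subset of the space of representations $\pi_1(X)\to U(2)$ with determinant $\psi$ that restrict to $\chi\oplus1$ on $Y$. In particular, $\mathcal R$ is compact.

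Let $D_A$ be the sum of $d_A^+$ and the weighted adjoint of $d_A$. Since $H^1(Y;\su(E))=0$, this operator is Fredholm. If $A$ is flat, its kernel is $H^1(X,Y;\su(E))$ and its cokernel is $H^+(X;\su(E))$; see \cite{APS} and \cite[Chapter 3]{D2}.

A fixed point of the circle in $\mathcal R$ is a flat connection that splits as $\C_{\psi\nu}\oplus\C_{\nu^{-1}}$, where $\nu$ is a character that is trivial on $Y$. There are finitely many of these, and $A_0$ is one. At such a point $\su(E)=\R\oplus\C_{\psi\nu^2}$, and the circle acts with weights $0$ and $2$. On the real summand, $D_A$ is injective with cokernel $H^+(X;\R)\cong\R^n$. On the complex summand it has complex index $h-n$, by Lemma~\ref{l:count}(1) applied to $\psi\nu^2$.

\subsection{Cancelling the summand $N$}
Choose classes $S_1,\dots,S_n\in\pi_2(X)$ that come from the punctured $N$ and span a positive definite subspace. Represent them by smooth immersions of spheres. Extend these to immersions $f_i\colon B_i\to X$ of their normal disc bundles, and let $\tau_i$ be a Thom form supported in the interior of $B_i$.

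Each $B_i$ is simply connected. So, for $A$ near $\mathcal R$, the connection $f_i^*A$ on $f_i^*\su(E)$ is close to a trivial one, and it has a Coulomb gauge $d+a_i$ with Neumann boundary condition. By the implicit function theorem, this gauge depends smoothly on $A$ and is unique up to a constant. As $H^1(B_i;\R)=0$, it satisfies
\[
\|a_i\|_{L^2_1}\le C\|F_A\|_{L^2}.
\]
Let $\mathcal P_A$ be the space of tuples $\eta=(\eta_1,\dots,\eta_n)$, where $\eta_i$ is a section of $f_i^*\su(E)$ that is constant in this gauge. These spaces form an oriented, equivariant vector bundle $\mathcal P$ of rank $3n$ over a neighbourhood of $\mathcal R$. Set
\[
P=\sum_i (f_i)_*(\tau_i\eta_i),\qquad \Phi(A,\eta)=(F_A-P)^+.
\]
Then $\Phi$ is an equivariant Fredholm section of a Hilbert bundle over the total space of $\mathcal P$.

\begin{lemma}\label{l:zeros}
In a neighbourhood of $\mathcal R\times\{0\}$, the zero set of $\Phi$ is $\mathcal R\times\{0\}$.
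\end{lemma}

\begin{proof}
If $A$ is flat, then $P$ is closed and Poincar\'e dual to $\sum S_i\otimes\eta_i$. The equivariant intersection numbers of the $S_i$ are those in $N$. Hence, identifying fibres by parallel transport in $N$,
\[
\int\langle P\wedge P\rangle=\sum_{i,j}(S_i\cdot S_j)\langle\eta_i,\eta_j\rangle.
\]
By continuity, there is $c>0$ with $\int\langle P\wedge P\rangle\ge c|\eta|^2$ for all $A$ near $\mathcal R$.

On $B_i$ we have $F_A=da_i+a_i\wedge a_i$, and the first term integrates to zero against the closed form $\tau_i\eta_i$. Therefore $\left|\int\langle F_A\wedge P\rangle\right|\le C\|F_A\|^2|\eta|$. Finally, $\int\langle F_A\wedge F_A\rangle=0$ by Chern--Weil theory.

If $F_A-P$ is anti-self-dual, expanding $\int\langle(F_A-P)\wedge(F_A-P)\rangle$ now gives
\[
\|F_A-P\|^2+c|\eta|^2\le 2C\|F_A\|^2|\eta|\le C'\big(\|F_A-P\|^2+|\eta|^2\big)|\eta|.
\]
For small $|\eta|$ this forces $\eta=0$ and $F_A=0$.
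\end{proof}

Consider the linearisation of $\Phi$ at a fixed point. The invariant part of $\mathcal P$ is $\R^n$, and it maps isomorphically onto $H^+(X;\R)$, by the same map at every fixed point. So the invariant part of the linearisation is invertible. The remaining part is complex linear, has weight $2$, and has complex index $(h-n)+n=h$.

\subsection{Orientations and localisation}
At a reducible connection with ordered summands, $\det D_A$ has a \emph{split orientation}. It is the product of a fixed orientation for the real summand, where the operator does not depend on $A$, and the complex orientation for the other summand.

Donaldson \cite[Section 3]{D1} proved that, for a $U(2)$--bundle over a closed $4$--manifold, the determinant line is orientable. He also compared the split orientations at two reducible connections; they agree if the corresponding summands have the same real Chern classes. To apply this, glue a fixed copy of $(-X,A_0)$ to our connections. By excision (see \cite[Section 5.4]{D2}), the determinant line over $\mathcal B$ is identified with the one for the double of $X$, up to a fixed line and compatibly with split orientations. All summands of the glued fixed points are flat. Thus $\det D_A$ has a global orientation that is the split one at every fixed point of $\mathcal R$. Together with the orientation of $\mathcal P$, it orients the determinant line of $\Phi$.

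\begin{proof}[Proof of Proposition~\ref{p:obstruction}]
We use the localisation argument of \cite{GP}. As $\mathcal R$ is compact, there are a finite-dimensional representation $U$ of the circle and an equivariant bundle map $j$ from $U$ to the target of $\Phi$, such that $D\Phi\oplus j$ is onto along $\mathcal R$. Near $\mathcal R\times\{0\}$, the solutions of $\Phi(A,\eta)=j(v)$ form an oriented manifold $\mathcal M$ with a circle action, and $\dim\mathcal M=\dim U+2h$. By Lemma~\ref{l:zeros}, the equivariant map $v\colon\mathcal M\to U$ has zero set $\mathcal R$.

Pull back by $v$ an equivariant Thom form of $U$ with small support. The result has compact support. Its integral lies in $H^*_{S^1}(\mathrm{pt};\R)=\R[u]$ and has degree $-2h<0$, so it vanishes.

We can also compute the integral with the localisation formula \cite{AB}. The zeros of $v\colon\mathcal M^{S^1}\to U^{S^1}$ are the fixed points of $\mathcal R$, and they are nondegenerate. Each contributes a sign times the quotient of the Euler classes of the non-invariant parts of $U$ and $T\mathcal M$. This quotient is $(2u)^{-h}$. The sign compares the global orientation with the split one, so it is the same at all fixed points. Since there is at least one fixed point, the integral is nonzero. This is a contradiction.
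\end{proof}

\section{Hermitian forms over cyclic group rings}\label{s:forms}

Let $\Lambda=\Z[t]/(t^{2m}-1)$, with the involution $\bar t=t^{-1}$. Let $(M,\lambda)$ be a finitely generated Hermitian $\Lambda$--module with no $\Z$--torsion. There is an orthogonal splitting
\[
M\otimes\Q=\bigoplus_{d\mid 2m}M_d,
\]
where $M_d$ is a vector space over the cyclotomic field $\Q(\zeta_d)$.

Fix $k\ge1$. Let $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $kH$ be the block sum of $k$ copies of $H$. A \emph{frame} is a $2k$--tuple with Gram matrix $kH$. A submodule is \emph{even} if, for each of its elements $z$, we can write $\lambda(z,z)=\alpha+\bar\alpha$.

\begin{prop}\label{p:split}
Suppose that:
\begin{itemize}
\item[(a)] $M_2\cong(k+1)H$ over $\Q$, and for $d>2$ the space $M_d$ is nondegenerate of dimension $2k+1$, with signature $\pm1$ at every complex embedding;
\item[(b)] for each $\epsilon=\pm1$ there is a $2k$--tuple $\mathbf z^\epsilon$ in $M$ that spans an even submodule, and whose Gram matrix becomes $kH$ at $t=\epsilon$;
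\item[(c)] if $\xi\neq\pm1$ is a $2m$-th root of unity in a finite field, the pairing obtained from $\lambda$ by setting $t=\xi$ has rank at least $2k$.
\end{itemize}
Then $M$ contains a frame.
\end{prop}

We first find frames at each prime, using a form of Hensel's lemma.

\begin{lemma}\label{l:hensel}
Let $R$ be a finite commutative $\Z_\ell$--algebra with involution, and let $\fa=\bar\fa$ be an ideal contained in its radical. Let $L$ be a Hermitian $R$--module spanned by $z_1,\dots,z_{2k}$, with Gram matrix congruent to $kH$ modulo $\fa$. Suppose that whenever $z\in L$ and $\lambda(z,z)\in\fa$, we can write $\lambda(z,z)=\alpha+\bar\alpha$ with $\alpha\in\fa$. Then $L$ contains a frame congruent to $(z_i)$ modulo $\fa L$.
\end{lemma}

\begin{proof}
Put $x=z_1$ and $y=z_2$, and rescale $y$ by a unit in $1+\fa$ so that $\lambda(x,y)=1$. Write $\lambda(x,x)=\alpha+\bar\alpha$ and $\lambda(y,y)=\beta+\bar\beta$, with $\alpha,\beta\in\fa$. The equation $s=-\alpha-s\bar s\beta$ has a solution $s\in\fa$, found by iteration, and $x'=x+sy$ is isotropic. Rescale $y$ again so that $\lambda(x',y)=1$, and write $\lambda(y,y)=\beta'+\bar\beta'$ with $\beta'\in\fa$. Then $x'$ and $y-\beta'x'$ have Gram matrix $H$. Projecting the other $z_i$ to the orthogonal complement of this pair does not change them modulo $\fa L$, and we conclude by induction.
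\end{proof}

\begin{lemma}\label{l:local}
Assume \emph{(b)} and \emph{(c)}. For every prime $\ell$, the module $M\otimes\Z_\ell$ contains a frame with the same component in $M_1\otimes\Q_\ell$ as $\mathbf z^{+1}$.
\end{lemma}

\begin{proof}
The ring $\Lambda\otimes\Z_\ell$ is a product of local rings. Group the factors into orbits of the involution. It is enough to find a frame over each of the resulting rings $R$.

Suppose that $t$ maps to $\epsilon=\pm1$ in the residue field; if $\ell=2$, take $\epsilon=1$. Let $\fa=(t-\epsilon)$, so that $R/\fa=\Z_\ell$. If $\alpha+\bar\alpha\in\fa$, then $2\alpha$ vanishes in $\Z_\ell$, so $\alpha\in\fa$. Thus Lemma~\ref{l:hensel} applies to $\mathbf z^\epsilon$. For $\epsilon=1$, the frame it produces has the required component in $M_1\otimes\Q_\ell$.

In the remaining cases let $\fa$ be the radical. The image of $t$ in $R/\fa$ differs from its inverse. So $R/\fa$ is either a finite field with nontrivial involution, or a product of two fields exchanged by the involution. Nondegenerate Hermitian forms over such a ring are classified by their rank. By (c), there is then a $2k$--tuple with Gram matrix $kH$ modulo $\fa$. Moreover, there is $\theta\in R$ with $\theta+\bar\theta=1$, so we may always take $\alpha=\theta\lambda(z,z)$. Lemma~\ref{l:hensel} applies again.
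\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
A Hermitian form over a CM field that has dimension at least $3$ and is indefinite at every real place is isotropic \cite[Chapter 10]{Scharlau}. By (a) and induction, $M_d$ contains a frame for every $d\ge2$. In $M_1$ we take the image of $\mathbf z^{+1}$. Adding these, we obtain a frame $\mathbf e$ in $M\otimes\Q$.

By restriction of scalars, we regard
\[
G=\mathrm{Spin}(M_2)\times\prod_{d>2}SU(M_d)
\]
as an algebraic group over $\Q$. It acts on $M\otimes\Q$ by $\Lambda$--linear isometries, trivially on $M_1$.

We claim that each frame $\mathbf e_\ell$ given by Lemma~\ref{l:local} has the form $g_\ell\mathbf e$, with $g_\ell\in G(\Q_\ell)$. The components in $M_1\otimes\Q_\ell$ already agree. For $d\ge2$, Witt's theorem gives an isometry of $M_d\otimes\Q_\ell$ that carries one component to the other. We are free to compose it with an isometry of the orthogonal complement of $\mathbf e$. If $d>2$, this complement has rank one, and we can make the determinant equal to $1$. If $d=2$, it is a hyperbolic plane, and we can make both the determinant and the spinor norm trivial. This proves the claim.

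For all but finitely many $\ell$, the frame $\mathbf e$ itself lies in $M\otimes\Z_\ell$. Hence the finite ad\`eles $(g_\ell)$ of $G$ such that $g_\ell\mathbf e$ lies in $M\otimes\Z_\ell$ for all $\ell$ form a nonempty open set.

The group $G$ is semisimple and simply connected. By (a), none of its $\Q$--simple factors is compact over $\R$. The strong approximation theorem \cite[Theorem 7.12]{PR} says that $G(\Q)$ is then dense in the finite ad\`eles of $G$. So there is $g\in G(\Q)$ such that $g\mathbf e$ is integral at every prime, and $g\mathbf e$ is a frame in $M$.
\end{proof}

\section{Constructing the balls}\label{s:balls}

We use the following consequence of Freedman's sphere embedding theorem; see \cite[Sections 5.1 and 10.3]{FQ} and \cite{PRT}. If $X$ is an oriented $4$--manifold with finite fundamental group, and the equivariant intersection form on $\pi_2(X)$ contains a frame, then $X\cong W\#k(S^2\times S^2)$ for some $W$.

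\begin{prop}\label{p:construction}
If $Y$ satisfies the hypothesis and condition \emph{(iii)} of Theorem~\ref{t:main}, then it bounds a rational homology ball with fundamental group $\Z/2m$.
\end{prop}

\begin{proof}
\textbf{First step}: \emph{a homology $S^1\times S^2$.}
Let $J\subset Y$ be a knot that generates the subgroup of order $m$ in $H_1(Y)$. The linking form vanishes on this subgroup, so some framing of $J$ has rational self-linking number zero. Let $T$ be the trace of the corresponding surgery, $Y_0$ its result, and $J^*\subset Y_0$ the dual knot. Then $b_1(Y_0)=1$.

In the exterior of $J$, there is a surface bounded by $m$ copies of the framing curve. It closes up to a surface in $Y_0$ that meets $J^*$ algebraically $m$ times. This surface generates $H_2(Y_0)$, because a class that meets $J^*$ algebraically $j$ times gives a null-homology of $jJ$. We also have
\[
H_1(Y_0)/[J^*]\cong H_1(T)\cong H_1(Y)/[J]\cong\Z/m.
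\]
It follows that $H_1(Y_0)\cong\Z$, and that $[J^*]$ is $m$ times a generator.

\medskip
\textbf{Second step}: \emph{a spin filling of $Y_0$.}
Give $Y_0$ a spin structure, and let $f\colon Y_0\to S^1$ represent \emph{twice} a generator of $H^1(Y_0)$. The group $\Omega_3^{\rm Spin}(S^1)\cong\Z/2$ is detected by the Arf invariant of a regular fibre. We may assume that a fibre of $f$ consists of two parallel copies of a surface, so $(Y_0,f)$ bounds.

After adding an $S^1\times S^3$ summand and doing surgery along loops, we obtain a spin filling $V$ with $\pi_1(V)=\langle t\rangle\cong\Z$, in which a generator of $H_1(Y_0)$ maps to $t^2$. Since $H_1(Y_0)\to H_1(V)$ is injective, $H_2(V)\to H_2(V,Y_0)$ is onto. Thus the even form on $H_2(V)/\mathrm{Tors}$ is unimodular. We add copies of Freedman's $E_8$--manifold, with either orientation, and of $S^2\times S^2$, until this form is $kH$ with $k\ge1$. As $b_1(V)=1$ and $b_3(V)=0$, we have $e(V)=2k$.

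\medskip
\textbf{Third step}: \emph{a filling of $Y$.}
Let $X=V\cup T$. This is $V$ with a $2$--handle attached along $J^*$. Therefore
\[
\partial X=Y,\qquad \pi_1(X)=\langle t\mid t^{2m}\rangle,\qquad e(X)=2k+1,
\]
and the image of $\pi_1(Y)$ is $\langle t^2\rangle$. We have $b_1(X)=b_3(X)=0$, so $b_2(X)=2k$, and the classes coming from $V$ show that $\sign(X)=0$.

Let $M=\pi_2(X)=H_2(\widetilde X)$. It has no $\Z$--torsion, because $H_1(\widetilde X,\partial\widetilde X)$ is free. We now check the hypotheses of Proposition~\ref{p:split}.

A character of $X$ that does not send $t$ to $\pm1$ restricts to an admissible character $\chi$ of $Y$. Lemma~\ref{l:count}(2) and condition (C) therefore give (c). The same lemma shows that, for $d>2$, the space $M_d$ is nondegenerate of dimension $2k+1$. Its signatures are $\sigma(Y,\chi)+\sign(X)=\pm1$.

Since $V$ is spin, the image of $\pi_2(V)$ in $M$ is even. Since $\pi_1(V)\cong\Z$, every class in $H_2(V)$ is spherical. Lifting a hyperbolic basis, we obtain $\mathbf z^{+1}$.

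It remains to study the local system $\Z^-$ given by $t=-1$, which is trivial on $Y$ and on $Y_0$. With coefficients in $\Q^-$, both $X$ and $V$ have $b_0=b_1=0$ and $b_3=1$. Hence $\dim M_2=2k+2$ and $\dim H_2(V;\Q^-)=2k+1$. The form on $M_2$ is nondegenerate, since $Y$ is a rational homology sphere, and its signature is $\sigma(Y,1)+\sign(X)=0$.

As $H_1(V;\Z^-)=0$, the sequence of the pair $(V,Y_0)$ reads
\[
H_2(Y_0)\to H_2(V;\Z^-)\to\mathrm{Hom}\big(H_2(V;\Z^-),\Z\big)\to H_1(Y_0)\cong\Z\to0.
\]
So the intersection form on $H_2(V;\Z^-)$ has a radical of rank one, and the quotient $Q$ by the radical is unimodular of rank $2k$. The space $H_2(V;\Q^-)$ injects into $M_2$, which gives $M_2\cong(Q\otimes\Q)\oplus H$. Thus $Q$ has signature $0$. Every class in $H_2(V;\Z^-)$ is spherical, so $Q$ is also even, and $Q\cong kH$. This completes the proof of (a). Lifting a hyperbolic basis of $Q$ to $\pi_2(V)$ gives $\mathbf z^{-1}$, which completes (b).

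\medskip
\textbf{Fourth step}: \emph{destabilisation.}
By Proposition~\ref{p:split}, $\pi_2(X)$ contains a frame, so $X\cong W\#k(S^2\times S^2)$. The manifold $W$ has boundary $Y$, fundamental group $\Z/2m$, and $b_1=b_2=b_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:obstruction} shows that (ii) implies (iii), and Proposition~\ref{p:construction} shows that (iii) implies (i). Suppose that $W$ is as in (i). Then $\pi_1(W)$ is finite cyclic, and admissible characters extend to $W$. By Lemma~\ref{l:count}(2), we have $\dim H_1(Y;\F_\chi)\le e(W)=1$. Hence (i) implies (ii).
\end{proof}

\section{Surgeries along knots}\label{s:surgeries}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{t:surgery}]
Let $Y=S^3_{m^2/q}(K)$, and let $A$ be the Alexander module of $K$. Let $\chi$ be an admissible character with values in $\F$, sending the meridian to $\omega$. The core of the surgery torus generates $H_1(Y)$, so this solid torus and its boundary are both $\F_\chi$--acyclic. Therefore
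\[
H_1(Y;\F_\chi)\cong A\otimes_{\Z[t^{\pm1}]}\F,
\]
where $t$ acts on $\F$ as $\omega$. This space has dimension at most one if $A$ is cyclic, and for $\F=\C$ it vanishes if $\Delta_K(\omega)\ne0$. Now apply Theorem~\ref{t:main} and \eqref{e:formula}.
\end{proof}

For example, suppose that $A$ is cyclic and that $\Delta_K$ has no roots on the unit circle. Then $K$ has exactly the same topologically bounding slopes as the unknot, and these include all of Lisca's. This applies to the twist knots with vanishing signature.

For an arbitrary knot, Proposition~\ref{p:obstruction} still gives the equation in \eqref{e:criterion} for each $r$ such that $\Delta_K(e^{2\pi iqr/m})\ne0$. If $m\ge2$, we can always choose $r$ so that
\begin{equation}\label{e:theta}
e^{2\pi iqr/m}=e^{2\pi i\theta}\ \text{ has prime order, with }\ \tfrac13\le\theta\le\tfrac12.
\end{equation}
A root of unity of prime order is never a root of $\Delta_K$, since $\Delta_K(1)=\pm1$.

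\begin{proof}[Proof of Corollary~\ref{c:finite}]
We may assume that $p=m^2\ge4$, and we choose $r$ as in \eqref{e:theta}. The sum defining $s_{m,q}(r)$ is a trapezoid sum, with step $q/m^2$, for the integral of $\saw{x}$ from $0$ to $qr/m$. The integrand is linear away from at most $|q|$ jumps, so
\[
s_{m,q}(r)=2\theta(1-\theta)\,m^2/q+O(|q|),
\]
with an absolute implied constant. Since $|\sigma_K|\le2g(K)$, equation \eqref{e:criterion} fails for large $m$.
\end{proof}

\subsection{Negative surgeries along torus knots}

The following lemma is a standard application of Donaldson's diagonalisation theorem.

\begin{lemma}\label{l:lens}
Suppose that $K$ can be unknotted by changing positive crossings. If $p/q<0$ and $Y=S^3_{p/q}(K)$ bounds a smooth rational homology ball $W$, then so does the lens space $L$ obtained by $p/q$--surgery along the unknot.
\end{lemma}

\begin{proof}
Let $P$ and $P^*$ be the negative definite linear plumbings bounded by $L$ and $-L$. The usual chain presentation shows that $Y$ bounds a $4$--manifold whose intersection form is that of $P$, plus possibly some $\langle-1\rangle$ summands. Gluing on $-W$ and applying Donaldson's theorem, we find that the lattice of $P$ embeds in the diagonal lattice of the same rank.

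Blowing up the crossing changes gives a cobordism $Z$ from $Y$ to $L$ whose form is a sum of copies of $\langle-1\rangle$. The closed manifold $W\cup Z\cup P^*$ shows that the lattice of $P^*$ also embeds in the diagonal lattice of the same rank. Lisca \cite{Lisca} proves that these two embeddings imply that $L$ bounds; see also \cite[Lemma 4.3]{AG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:negative}]
We have $s_{2,-1}(1)=-1$ and $\sigma_K(-1)\le-2$. By Proposition~\ref{p:obstruction}, $S^3_{-4}(K)$ does not bound.

Now let $K=T_{a,b}$, with $2\le a<b$ and $(a,b)\ne(2,3)$. Suppose that $S^3_{m^2/q}(K)$ bounds smoothly, with $q<0$ and $m\ge2$. Lemma~\ref{l:lens} and Proposition~\ref{p:obstruction} give $s_{m,q}(r)=\pm1$ for every $r$. For $r$ as in \eqref{e:theta}, we deduce that $|\sigma_K(e^{2\pi i\theta})|\le2$.

On the other hand, for $\frac13\le\theta\le\frac12$ the signature of $T_{2,5}$ is $-4$, and that of $T_{3,4}$ is at most $-4$. In all other cases $b\ge5$, and $T_{a,b}$ can be turned into $T_{2,5}$ by changing positive crossings \cite{Feller}. Such changes never decrease the signature, so $\sigma_K(e^{2\pi i\theta})\le-4$. This is a contradiction, and therefore $m=1$.
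\end{proof}

\begin{ex}\label{ex:trefoil}
Let $q\equiv1\pmod 9$. Then $s_{3,q}(r)=3$ for $r=1,2$, and the trefoil has signature $-2$ at the primitive cube roots of unity. So $S^3_{9/q}(T_{2,3})$ bounds a topological rational homology ball for all such $q$. It bounds a smooth one only for $q=1$. Indeed, \cite[Theorem 4.12]{AG} excludes $q>9$, and Lemma~\ref{l:lens} excludes $q<0$, because $L(9,1)$ does not bound.
\end{ex}

Theorem~\ref{t:main} shows that condition (C) is exactly the limit of constructions with cyclic fundamental group. We do not know what happens beyond it.

\begin{quest}
Is there a surgery along a knot that satisfies \eqref{e:criterion}, with $\Delta_K(\omega)\ne0$ whenever $\omega^m=1$, but bounds no topological rational homology ball?
\end{quest}

\end{document}
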